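\documentclass[pra,amsmath,amssymb]{revtex4}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Clock shifts in a Fermi gas with a minority component: exchange, three-body forces and recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spectrum of a Fermi gas driven between two internal states in the presence of a dilute, heavy minority species. The known solution applies to infinitely heavy minority atoms and to internal states that do not interact with each other. We go beyond both restrictions, keeping the scattering on the minority atoms to all orders. A weak interaction between the internal states collapses the spectrum to a single Lorentzian, and we give the whole crossover in closed form. We then calculate how this interaction changes the shift and width of the Lorentzian. When both states scatter resonantly, the leading change comes from a three-body force that is only logarithmically small. Finally, we derive the complete collision operator to first order in the mass ratio. In a degenerate gas the recoil correction grows logarithmically as the temperature is lowered, and it breaks the mirror symmetry between a transition and its reverse.
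\end{abstract}

\maketitle

\section{Introduction}

Collisional shifts of hyperfine lines limit the accuracy of atomic clocks, and they are also a sensitive probe of correlations. In a classical gas they are described by impact theory, which needs only two-body scattering data \cite{baranger,balling,smith,koelman}. Less is known for the degenerate, strongly interacting gases studied by radio-frequency spectroscopy \cite{gupta}, where atoms are transferred from a state 1 to a state 2 in the presence of a third component, 3. Sum rules fix the mean frequency of the entire spectrum \cite{yu,baym,punk}. They do not give the position or the width of the observed line, because the far wings contribute to the mean.

Bruun, Pethick and Yu \cite{bpy} solved the problem for dilute 3-atoms. They found a superposition of Lorentzians, one for each energy, with shifts proportional to $\sin2(\delta_1-\delta_2)$ and widths proportional to $\sin^2(\delta_1-\delta_2)$. Here $\delta_\sigma$ is the phase shift of a $\sigma$-atom on a 3-atom. They took the mass $m_3$ of the 3-atoms to be infinite and omitted the 1-2 interaction, and they identified both points as open problems. Later work on heavy impurities has concentrated on the spectrum of the impurity itself \cite{schmidt,onset,lics}. To our knowledge, neither problem has been solved for the majority spectrum of a degenerate gas.

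Here we treat both, with no expansion in $\delta_1$ or $\delta_2$. The 1-2 interaction, with scattering length $a_{12}$, turns out to be a singular perturbation. It changes the line shape completely once $k_F|a_{12}|$ exceeds the concentration of 3-atoms, $k_F$ being the Fermi wave number. The spectrum throughout this crossover is given by Eq.~(\ref{exchange}). The interaction also modifies each collision with a 3-atom, and the resulting shift and width are given by Eqs.~(\ref{Mlambda}) and (\ref{Mg}). For mobile 3-atoms we obtain the collision operator, Eq.~(\ref{Lalpha}), to first order in the mass ratio. It contains Pauli terms that are absent from impact theory and that dominate the recoil correction at low temperature.

Two of the mechanisms involved are known in other settings. Exchange collisions synchronize spins in an inhomogeneous field \cite{oktel,deutsch}, and a logarithmic three-body force acts between bosons bound to a fixed impurity \cite{shi}. What is new here is their effect on the collisional line of a Fermi gas.

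In Sec.~II we reduce the problem to an equation in one variable. Section~III treats the 1-2 interaction and Sec.~IV treats recoil. The results and their limitations are collected in Sec.~V.

\section{Transition rate}

The 1-atoms have mass $m$, density $n_1$ and Fermi distribution $f(\epsilon)$ at temperature $T$, and state 2 is initially empty. We use units with $\hbar=k_B=2m=1$, so that $\epsilon=k^2$ and the density of states is $d_0=k/4\pi^2$. We define
\begin{equation}
x=n_3/n_1,\qquad \alpha=m/m_3,\qquad g=8\pi a_{12}.
\end{equation}
We work to leading order in $x$, and we refer to the 3-atoms as impurities.

The $\sigma$-3 interactions have short range and scattering lengths $a_\sigma=1/\kappa_\sigma$ of either sign. For a static impurity the $T$-matrix is $\cT_\sigma=-4\pi F_\sigma$, where
\begin{equation}
F_\sigma(z)=-\frac{1}{\kappa_\sigma+i\sqrt z},\qquad \im\sqrt z>0 .
\end{equation}
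At real energies $F_\sigma$ means $F_\sigma(\epsilon+i0)$, and $S_\sigma=1+2ikF_\sigma=e^{2i\delta_\sigma}$. For $a_1>0$, $\im F_1$ includes the bound-state term $2\pi\kappa_1\delta(\epsilon+\kappa_1^2)$. If both states are bound we assume $a_1\ne a_2$, so that the bound-bound line is separate from the central line studied here. With
\begin{equation}
\gamma=\kappa_2-\kappa_1,\qquad W=F_2F_1^*,
\end{equation}
direct substitution gives
\begin{gather}
F_2-F_1^*=(\gamma+2ik)W,\qquad kW=(1+\gamma F_2)\,\im F_1,\label{id1}\\
S_1^*F_2^2=(1+\gamma F_2)W,\qquad S_2F_1^{*2}=(1-\gamma F_1^*)W.\label{id2}
\end{gather}
The factor $1+\gamma F_2=F_2/F_1$ vanishes at the bound state of a 1-atom.

The probe couples to $S^+=\int d^3r\,\psi_2^\dagger\psi_1$. At detuning $\omega$ from the free-atom line, the transition rate is proportional to $-\im C(\omega)$. Here $C$ is the retarded correlation function of $S^-$ and $S^+$, normalized to $1/\omega$ for the ideal gas. In the Matsubara formalism,
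\begin{align}
C(w)&=\frac{T}{n_1}\sum_{z,\kk}G_1(k,z)G_2(k,z+w)\Gamma(k,z),\\
\Gamma(k,z)&=1+T\sum_{z',\kk'}I(\kk z,\kk'z')\,G_1(k',z')G_2(k',z'+w)\Gamma(k',z'),\label{BS}
\end{align}
where $I$ is the irreducible vertex and $\sum_\kk=\int d^3k/(2\pi)^3$. The frequencies $z$ and $z+w$ include the chemical potentials of states 1 and 2.

We continue these equations to $w=\omega+i0$ by the method used in transport theory \cite{eliashberg}. The cut of the 2-line carries no weight, because state 2 is empty. Hence
\begin{equation}
T\sum_zP(z)=\int\frac{d\epsilon}{2\pi i}f(\epsilon)\,[P(\epsilon-i0)-P(\epsilon+i0)] .\label{sum}
\end{equation}
We count $\omega$ and the self energies $\Sigma_\sigma$ as being of order $n_3$. The only singular product of propagators is then
\begin{equation}
G_1(k,\epsilon-i0)\,G_2(k,\epsilon+\omega+i0)\simeq\frac{2\pi i\,\delta(\epsilon-k^2)}{\omega-\Sigma_2+\Sigma_1^*}.\label{pinch}
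\end{equation}
The product of two retarded propagators is smaller by a factor $n_3$ after the momentum sum. We define $h(\epsilon)=\Gamma(k,\epsilon-i0)/(\omega-\Sigma_2+\Sigma_1^*)$ on the energy shell and obtain
\begin{equation}
(\omega-\cL)h=1,\qquad C(\omega)=\langle h\rangle\equiv\frac1{n_1}\int_0^\infty d\epsilon\,d_0fh .\label{kinetic}
\end{equation}
The collision operator $\cL$ consists of $\Sigma_2-\Sigma_1^*$ and vertex terms. By Eqs.~(\ref{sum}) and (\ref{pinch}), an elastic vertex $I\delta_{zz'}/T$ adds $2\pi id_0Ih$ to $\cL h$. A vertex whose only singularities in $z'$ are those of the two fermion lines adds $\int d\epsilon'd_0fIh$. In both cases the amplitudes are advanced on the 1-line and retarded on the 2-line.

For static impurities and no 1-2 interaction, $\Sigma_\sigma=n_3\cT_\sigma$ and the vertex is elastic, with $I=n_3\cT_1\cT_2$. Then $\cL$ is multiplication by
\begin{equation}
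\Lambda(\epsilon)=-4\pi n_3(F_2-F_1^*-2ikW)=-4\pi n_3\gamma W=\frac{2\pi in_3}{k}\left[e^{2i(\delta_2-\delta_1)}-1\right].\label{Lambda}
\end{equation}
The spectrum $C=\langle(\omega-\Lambda)^{-1}\rangle$ is the low-density result of Ref.~\cite{bpy}, and it is our starting point.

\section{Interacting clock states}

\subsection{Exchange narrowing}

To first order in $g$, the bulk gas adds $J=gn_1$ to $\Sigma_2$ and $-g$ to the vertex. We count $J$ as being of the same order as $\Lambda$, so that Eq.~(\ref{kinetic}) sums all powers of $J/\Lambda$. If $\cL_3$ denotes the part of the collision operator due to the impurities,
\begin{equation}
\cL h=\cL_3h+J(h-\langle h\rangle).
\end{equation}
Equation (\ref{kinetic}) becomes $(\omega-J-\cL_3)h=1-JC$. The right side is independent of energy, so $C=(1-JC)\,C_3(\omega-J)$, where $C_3(\omega)=\langle(\omega-\cL_3)^{-1}1\rangle$. Therefore
\begin{equation}
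\frac1{C(\omega)}=J+\frac1{C_3(\omega-J)} .\label{exchange}
\end{equation}
For $\cL_3=\Lambda$ the spectrum is thus given by a single integral, for any $J/\Lambda$.

The derivation does not depend on the form of $\cL_3$, so it also applies to mobile impurities. For $a_1=0$ it solves the problem at any mass ratio. In that case the 1-line does not scatter, and $\cL_3$ is multiplication by $n_3$ times the forward 2-3 $T$-matrix, averaged over the Maxwell distribution of the impurities.

We now write $C=1/[\omega-M(\omega)]$. Expanding Eq.~(\ref{exchange}) for $|\omega-J|\gg|\Lambda|$ gives
\begin{equation}
M(\omega)=\langle\cL_31\rangle+\frac{\langle\cL_3^21\rangle-\langle\cL_31\rangle^2}{\omega-J}+\dots .\label{narrow}
\end{equation}
For $J=0$ all terms of this series are comparable within the line. For $|J|\gg|\Lambda|$ the first term dominates. The line is then a single Lorentzian with shift $\re M$ and full width $-2\,\im M$, and it carries all but a fraction of order $|\Lambda/J|^2$ of the weight of the central line.

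Since $|\Lambda|\le4\pi n_3/k$, the condition for narrowing in a degenerate gas is at most
\begin{equation}
k_F|a_{12}|\gg n_3/n_1 .
\end{equation}
The limits $n_3\to0$ and $a_{12}\to0$ therefore do not commute. In the narrowed regime the line has the thermally averaged shift and width familiar from Refs.~\cite{balling,koelman}.

\subsection{The three-body force}

The 1-2 interaction also acts during a collision with an impurity, which we take to be static for the rest of this section. A resonant wave function grows as $1/r$ near the impurity. The 1-2 interaction energy then contains the integral $g\int d^3r/r^4$, which is dominated by distances of the order of the range $r_0$ of the impurity potential. We represent this region by the term
\begin{equation}
H_\lambda=\lambda\,\phi_1^\dagger\phi_2^\dagger\phi_2\phi_1,\qquad \phi_\sigma=\lim_{r\to0}\sqrt{4\pi}\,r\psi_\sigma(\mathbf r),
\end{equation}
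for each impurity. For a weak 1-2 potential $\lambda\sim a_{12}/r_0$, which is much larger than $k_Fa_{12}$.

For a stronger potential, consider the s-wave radial function $U(r_1,r_2)$ of a 1-atom and a 2-atom, and put $\rho^2=r_1^2+r_2^2$. For $r_0,|a_{12}|\ll\rho\ll1/k,|a_\sigma|$, it obeys Laplace's equation in a quadrant with Neumann boundary conditions. Thus $U\propto\ln(\rho/r_3)$, which defines a three-body length $r_3$. An energy $\lambda|U|^2$ inside the radius $\rho$ is equivalent to the flux condition $(\pi/2)\rho\,\partial_\rho U=\lambda U$. Taking $\rho\sim1/k_F$ gives
\begin{equation}
\lambda=\frac{\pi}{2\ln(1/k_Fr_3)} .\label{running}
\end{equation}
A constant factor in the argument of the logarithm matters only at order $\lambda^2$. This logarithm was found for bosons by Shi {\it et al.} \cite{shi}, who showed that it also arises from the closed channel of a Feshbach resonance. We treat $\lambda$ as an independent small parameter.

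It is convenient to define
\begin{equation}
\nu_j=\frac1\pi\int_{-\infty}^\infty d\epsilon\,f\,F_2^{\,j}\,\im F_1 ,
\end{equation}
so that $\nu_0$ is the expectation value of $\phi_1^\dagger\phi_1$. There are two contributions of first order in $\lambda$, and each external leg in them carries a factor $\sqrt{4\pi}F_\sigma$. The Hartree term changes $\cT_2$ by $4\pi\lambda\nu_0F_2^2$. It enters both $\Sigma_2$ and the elastic vertex, which together multiply it by $n_3S_1^*$. The other contribution is the vertex $I=-16\pi^2n_3\lambda W(\epsilon)W(\epsilon')$. Using Eq.~(\ref{id2}) we find
\begin{equation}
\cL_3h=\tilde\Lambda h-\eta W\langle Wh\rangle,\qquad
\tilde\Lambda=\Lambda+4\pi n_3\lambda\nu_0(1+\gamma F_2)W,\qquad \eta=16\pi^2n_1n_3\lambda .\label{Llambda}
\end{equation}
The kernel is separable, and eliminating $\langle Wh\rangle$ gives
\begin{equation}
C_3(\omega)=c_0-\frac{\eta c_1^2}{1+\eta c_2},\qquad c_j=\left\langle\frac{W^j}{\omega-\tilde\Lambda}\right\rangle .\label{C3}
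\end{equation}
Equations (\ref{exchange}) and (\ref{C3}) give the line shape in closed form. By the second of Eqs.~(\ref{id1}), the correction to $\langle\cL_31\rangle$ is $x\lambda[\nu_0(\nu_0+2\gamma\nu_1+\gamma^2\nu_2)-(\nu_0+\gamma\nu_1)^2]$, that is,
\begin{equation}
M_\lambda=x\lambda\gamma^2(\nu_0\nu_2-\nu_1^2).\label{Mlambda}
\end{equation}

As an example, take $T=0$, $k_Fa_1=-1$ and a resonant final state. The integrals are elementary, and
\begin{equation}
\frac{\langle\Lambda\rangle+M_\lambda}{x\epsilon_F}=\frac12-\frac2\pi-\frac{i\ln2}{\pi}-\frac{\lambda}{\pi^2}\left(\pi-\frac{\pi^2}4-\ln^22\right).
\end{equation}
The shift is multiplied by $1+0.14\lambda$. This is a change of about 5\% even for $k_Fr_3=10^{-2}$.

\subsection{Shift and width to first order in $a_{12}$}

The remaining effect of the 1-2 interaction is of order $gn_3$ and comes from distances of order $1/k$. We calculate it for the narrowed line by the memory function method \cite{gotze}.

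A static zero-range impurity contributes the boundary term $-\sum_\sigma\kappa_\sigma\phi_\sigma^\dagger\phi_\sigma$ to the energy. In the rotating frame all other terms commute with $S^+$, so each impurity contributes $-\gamma\phi_2^\dagger\phi_1$ to $[H,S^+]$. We apply the equation of motion to both operators in $C$. To first order in $n_3$, where $M=\omega^2C-\omega$, this gives
\begin{equation}
M(\omega)=x\left[-\gamma\nu_0+\gamma^2\,\Xi(\omega)\right].\label{memory}
\end{equation}
Here $\Xi$ is the retarded correlation function of $\phi_1^\dagger\phi_2$ and $\phi_2^\dagger\phi_1$ for a single impurity. According to Eq.~(\ref{narrow}), the terms of higher order in $n_3$ have denominators $\omega-J$. For $|J|\gg|\Lambda|$ we may therefore use Eq.~(\ref{memory}) down to $\omega=0$. The initial state contains no 2-atoms, so $\nu_0$ is independent of $g$.

Let $j$ label the s-wave states of a 1-atom, with energies $\epsilon_j$, occupations $f_j$ and radial functions $u_j$. In the continuum $u_j=\sqrt{2/\pi}\,\sin(kr+\delta_1)$ and $\sum_j=\int dk$, and the bound state is included if there is one. The density of 1-atoms is
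\begin{equation}
n(r)=n_1+\frac1{4\pi r^2}\Big[\sum_jf_ju_j^2-\frac2\pi\int_0^\infty dk\,f\sin^2kr\Big].
\end{equation}
The radial propagator of a 2-atom from the origin to $r$ is $\mathcal G(r,\epsilon)=-F_2e^{ikr}$. For $g=0$ we have $\Xi(0)=\sum_jf_ju_j(0)^2\mathcal G(0,\epsilon_j)=-\nu_1$, and Eq.~(\ref{memory}) reproduces $\langle\Lambda\rangle$.

Two diagrams contribute to $\Xi$ at first order in $g$. One inserts the Hartree potential $gn(r)$ in the 2-line. The other is a rung $-g$ joining two pair propagators, each equal to $\sum_jf_ju_j(0)u_j(r)\mathcal G(r,\epsilon_j)/4\pi r^2$. Their sum gives
\begin{equation}
M_g=xg\int dr\Big[n(r)\sum_jf_j\chi_j^2-\frac1{4\pi r^2}\Big(\sum_jf_ju_j\chi_j\Big)^2\Big],\qquad
\chi_j(r)=-\gamma u_j(0)\,\mathcal G(r,\epsilon_j).\label{Mg}
\end{equation}

At large $r$ the integral is defined by $\omega\to i0$, and it converges for finite $a_\sigma$. At small $r$ the singular part of the integrand is $1/4\pi r^2$ times the determinant $\sum fu^2\sum f\chi^2-(\sum fu\chi)^2$. This determinant is unchanged by $\chi_j\to\chi_j+u_j$. Near the origin $u_j\propto1-\kappa_1r$ and $\chi_j+u_j\propto1-\kappa_2r$, so the integrand is
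\begin{equation}
\gamma^2(\nu_0\nu_2-\nu_1^2)\,\frac{1-2(\kappa_1+\kappa_2)r}{4\pi r^2}+O(1).
\end{equation}
Both divergences have exactly the coefficient found in Eq.~(\ref{Mlambda}). We may therefore cut off the integral at a small radius and include the interior in $\lambda$, and no other short-distance parameter is needed. This also gives a second derivation of $M_\lambda$.

When both states scatter resonantly, $M_\lambda$ dominates. When either state does not interact with the impurity, $M_\lambda$ vanishes, the integral converges, and $M_g$ is the leading correction. For $a_1=0$ the radial integration gives
\begin{equation}
M_g=ixg\left[\frac{n_1}\pi\int dk\,fkF_2^2-\frac1{2\pi^3}\int dk\,dk'\,(fkF_2)_k\,(fkF_2)_{k'}\,L(k,k')\right],
\end{equation}
with $L=(k+k')\ln(k+k')-k\ln k-k'\ln k'$. The integral of $kk'L$ over the unit square is $(8\ln2+1)/30$. At $T=0$ and small $k_Fa_2$, the width is therefore multiplied by
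\begin{equation}
1+\frac{16}{15\pi}(2\ln2-1)\,k_Fa_{12}.
\end{equation}

\section{Mobile impurities}

We now calculate $\cL_3$ to first order in $\alpha$. First-order corrections add, so we may set $\lambda=0$. Ladder diagrams are insufficient for a heavy impurity in a degenerate gas \cite{bpy}. We instead sum all scatterings for a given impurity path and then average over paths, as in the theory of heavy particles in metals \cite{rosch}.

\subsection{Average over paths}

For a periodic path $\RR(\tau)$ in imaginary time, the exact $T$-matrix of a contact potential of bare strength $v_\sigma$ is
\begin{gather}
\cT_\sigma(\kk'\tau',\kk\tau)=e^{-i\kk'\cdot\RR(\tau')}\,t_\sigma(\tau',\tau)\,e^{i\kk\cdot\RR(\tau)},\label{path1}\\
t_\sigma^{-1}(\tau',\tau)=\frac{\delta(\tau'-\tau)}{v_\sigma}-\sum_\qq e^{i\qq\cdot[\RR(\tau')-\RR(\tau)]}\,G_\sigma^0(q,\tau'-\tau).\label{path2}
\end{gather}
To first order in $n_3$, the self energy is $n_3$ times the path average of $\cT_\sigma$, and the vertex is $n_3$ times the path average of $\cT_1\cT_2$.

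The average over the centroid of the path enforces momentum conservation. The other Fourier modes have the propagator $D(i\nu)=2\alpha/\nu^2$ for each Cartesian component, and their total variance is $\alpha/6T$. An expansion in $\RR$ is thus an expansion in $\alpha$ at fixed $T$, and in a degenerate gas it requires $T\gg\alpha\epsilon_F$. The fermion determinant also enters the weight of a path. Its variation starts at order $\RR^2$, so it changes $D$ only at order $\alpha^2$.

A rigid displacement has no effect, so we may replace $D(\tau)$ by $D(\tau)-D(0)$. All equal-time contractions then vanish. The single remaining contraction acts on a function $P$ of a fermion frequency as
\begin{align}
\cR P(z)&\equiv T\sum_{z'\ne z}D(z-z')\,[P(z')-P(z)]\nonumber\\
&=\alpha\left\{-\frac{dP}{dz}+T\frac{d^2P}{dz^2}-2\int\frac{d\epsilon'}{2\pi i}f(\epsilon')\frac{P(\epsilon'-i0)-P(\epsilon'+i0)}{(z-\epsilon')^2}\right\}.\label{R}
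\end{align}
The integral is the cut contribution, Eq.~(\ref{sum}), and it is absent for a function that involves only the 2-line. The other terms come from the residue at $z'=z$. With $y=z'-z$ one has $D=-2\alpha/y^2$ and $f(z')=-T/y+1/2-y/12T+\dots$. The residue of $fDP$ consists of the two derivative terms and $\alpha P/6T$, and the latter cancels the subtraction.

We first average a single $T$-matrix. Equation (\ref{path2}) has no term linear in $\RR$, by isotropy. Its quadratic term is $-\cR\sum_\qq q^2G^0_\sigma$. The momentum sum equals $-iz^{3/2}/4\pi$ plus a cutoff-dependent linear function of $z$, which $\cR$ turns into a constant. We absorb this constant in $v_\sigma$ by requiring the vacuum $T$-matrix at threshold to have its reduced-mass value $4\pi(1+\alpha)a_\sigma$. Adding the contraction of the two phase factors in Eq.~(\ref{path1}), we obtain
\begin{equation}
\overline{\cT}_\sigma=-4\pi\left[F_\sigma+F_\sigma^2K_\sigma+\kk\cdot\kk'\,\cR F_\sigma\right],\qquad K_\sigma=-\alpha\kappa_\sigma+\cR(iz^{3/2}).\label{Tbar}
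\end{equation}
On the upper side of the real axis, with primes on functions denoting energy derivatives,
\begin{align}
K_\sigma&=\alpha\left[-\kappa_\sigma-\frac{3ik}2+\frac{3iT}{4k}+\frac2\pi\,\delta_{\sigma,1}\Phi\right],\qquad
\Phi(\epsilon)=\int_0^\infty\frac{d\epsilon'f(\epsilon')\,k'^3}{(\epsilon-\epsilon'+i0)^2},\\
\cR F_\sigma&=\alpha\left[-F_\sigma'+TF_\sigma''+\frac2\pi\,\delta_{\sigma,1}\int_{-\infty}^\infty\frac{d\epsilon'f(\epsilon')\,\im F_1(\epsilon')}{(\epsilon-\epsilon'+i0)^2}\right].
\end{align}

\subsection{The collision operator}

Equation (\ref{Tbar}) enters the self energies and the elastic vertex. As in Sec.~III B, these combine to multiply the s-wave correction on each line by the $S$-matrix of the other line. The term in $\kk\cdot\kk'$ survives only in the self energies, because $h$ is isotropic.

It remains to contract a displacement on the 2-line with one on the 1-line. For a transition from $(\kk,z)$ to $(\kk',z')$, the linear term of Eq.~(\ref{path1}) is $4\pi i\RR\cdot[\kk'F_\sigma(z)-\kk F_\sigma(z')]$. The 1-line is traversed in the opposite direction. The contraction therefore adds $\cR P$ to the right side of Eq.~(\ref{BS}), where, at fixed external $z$,
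\begin{equation}
P(z')=16\pi^2n_3\sum_{\kk'}[\kk'F_2(z+w)-\kk F_2(z'+w)]\cdot[\kk'F_1(z)-\kk F_1(z')]\,G_1G_2\Gamma .
\end{equation}
We average over angles and use Eq.~(\ref{pinch}). Then $P(\epsilon'+i0)$ is negligible, while
\begin{equation}
P(\epsilon'-i0)=8\pi in_3\,Q(\epsilon,\epsilon')h(\epsilon'),\qquad Q(\epsilon,\epsilon')=k'\,[\epsilon'W(\epsilon)+\epsilon W(\epsilon')].
\end{equation}
We insert this in Eq.~(\ref{R}) with $z=\epsilon-i0$ and add the contributions of Eq.~(\ref{Tbar}). The result is $\cL_3=\Lambda+\cL_\alpha$, with
\begin{align}
\cL_\alpha h=-4\pi n_3\Big\{&\left[S_1^*F_2^2K_2-S_2F_1^{*2}K_1^*\right]h+\epsilon\left[\cR F_2-(\cR F_1)^*\right]h\nonumber\\
&+2i\alpha\left(\partial_{\epsilon'}-T\partial_{\epsilon'}^2\right)\left[Q(\epsilon,\epsilon')h(\epsilon')\right]_{\epsilon'=\epsilon}
+\frac{2\alpha}\pi\int_0^\infty d\epsilon'\,\frac{f(\epsilon')Q(\epsilon,\epsilon')h(\epsilon')}{(\epsilon-\epsilon'-i0)^2}\Big\}.\label{Lalpha}
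\end{align}
The derivative term describes drift and diffusion in energy. The integral contains Pauli blocking and an exchange interaction mediated by the recoiling impurity.

Equation (\ref{Lalpha}) gives the recoil correction to the whole line shape. With $h_0=1/(\omega-\Lambda)$, one has to first order
\begin{equation}
C_3(\omega)=\langle h_0\rangle+\langle h_0\,\cL_\alpha h_0\rangle ,\label{shape}
\end{equation}
which may be inserted in Eq.~(\ref{exchange}).

\subsection{Shift and width}

For the narrowed line we need only $\cL_\alpha1$. We use Eqs.~(\ref{id1}) and (\ref{id2}), together with $W'=iW(F_2-F_1^*)/2k$. The parts of the first three terms in the braces that do not contain $f$ are, in order and divided by $\alpha$,
\begin{align}
&(\gamma-3ik)W-\gamma\epsilon W'+T\left[3iW/2k+3\gamma W'/2\right],\nonumber\\
&-ikW-(\gamma+2ik)\epsilon W'+T\epsilon\left[\gamma W''+2i(kW)''\right],\\
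&4ikW+2ik\epsilon W'-T\left[3iW/2k+2i\epsilon(kW)''\right].\nonumber
\end{align}
Their sum is $\gamma[W-2\epsilon W'+T(\epsilon W''+3W'/2)]$. Among the terms containing $f$, the first part of $Q$ combines with $K_1^*$, and the second part with $(\cR F_1)^*$. Altogether,
\begin{equation}
\cL_\alpha1=\alpha\Lambda_{\rm kin}+\frac{2\alpha}\pi\Lambda F_1^*\Phi^*
-8\alpha n_3\gamma\epsilon\int_{-\infty}^\infty d\epsilon'\,\frac{f(\epsilon')F_2(\epsilon')\,\im F_1(\epsilon')}{(\epsilon-\epsilon'-i0)^2},\label{Lone}
\end{equation}
where
\begin{equation}
\Lambda_{\rm kin}=\Lambda-2\epsilon\Lambda'+T\left(\epsilon\Lambda''+\tfrac32\Lambda'\right).
\end{equation}
In the average of the last term of Eq.~(\ref{Lone}), the integral over $\epsilon$ produces $\Phi(\epsilon')$. Since $F_2\,\im F_1=kWF_1$ in the continuum, we obtain
\begin{equation}
M_\alpha=\alpha\langle\Lambda_{\rm kin}\rangle+\frac{4\alpha}\pi\big\langle\Lambda\,\re(F_1\Phi)\big\rangle
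+\frac{4\alpha x}\pi\,\theta(\kappa_1)\,\kappa_1f(-\kappa_1^2)\Phi(-\kappa_1^2).\label{Malpha}
\end{equation}
The last term is due to the 1-3 bound state.

An integration by parts gives $\Phi=-\int d\epsilon'\,\partial_{\epsilon'}(fk'^3)/(\epsilon-\epsilon'+i0)$. For $T\ll|\epsilon-\epsilon_F|\ll\epsilon_F$ this behaves as $k_F^3/(\epsilon-\epsilon_F)$, and the remainder is integrable. The singularity is rounded within an interval of order $T$. We use $d_0(\epsilon_F)/n_1=3/2\epsilon_F$ and $k\,\re F_1=\frac12\sin2\delta_1$, and find for $\alpha\epsilon_F\ll T\ll\epsilon_F$
\begin{equation}
M_\alpha=-\frac3\pi\frac m{m_3}\,\sin[2\delta_1(k_F)]\;\Lambda(\epsilon_F)\,\ln\frac{\epsilon_F}T+O(\alpha x\epsilon_F).\label{log}
\end{equation}

Two features of this result deserve comment. First, recoil cannot be described by inserting a reduced mass in Eq.~(\ref{Lambda}), because the leading correction is a Fermi surface effect. A related logarithm occurs in the energy of a heavy polaron \cite{onset}. Second, any two-body theory satisfies $M(a_2,a_1)=-M(a_1,a_2)^*$, so that the transitions $1\to2$ and $2\to1$ have opposite shifts and equal widths. Equation (\ref{log}) violates this relation in proportion to $\sin2\delta_1-\sin2\delta_2$. Comparing the two transitions at equal densities and temperatures therefore isolates the many-body corrections.

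\subsection{Comparison with exact limits}

The result may be tested in three ways. The first is SU(2) symmetry. For $a_1=a_2<0$, Eqs.~(\ref{Llambda}) and (\ref{Lone}) give $\cL1=0$, so the line is sharp and unshifted.

The second is the classical limit. Impact theory gives $(1+\alpha)\Lambda$ evaluated at the relative momentum $(\kk-\alpha\mathbf p)/(1+\alpha)$ and averaged over the impurity momentum $\mathbf p$. Each component of $\alpha\mathbf p$ has variance $\alpha T/2$. The term of first order is $\alpha[\Lambda-2\epsilon\Lambda'+(T/4)\nabla_\kk^2\Lambda]=\alpha\Lambda_{\rm kin}$, in agreement with Eq.~(\ref{Lone}) for $f\to0$.

The third test involves the Pauli terms at strong coupling. To first order in $\gamma$, and for $a_1<0$, the sum rule \cite{baym,punk} requires $M=x\gamma\,\partial\mathcal F/\partial\kappa_1$, where $\mathcal F$ is the free energy of one impurity. Averaging $-T\,\mathrm{Tr}\ln t_1^{-1}$ over paths gives the recoil correction
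\begin{equation}
\mathcal F_\alpha=T\sum_zF_1K_1=-\frac1\pi\int d\epsilon\,f\,\im(F_1K_1).
\end{equation}
We have $\partial F_1/\partial\kappa_1=F_1^2$. At $\gamma=0$ we also have $\re F_1^2=W+2\epsilon W'$ and $\im(F_1^2\Phi)=2kW\,\re(F_1\Phi)+\pi W(fk^3)'$. After integrating by parts we find
\begin{equation}
\lim_{\gamma\to0}\frac{M_\alpha}{x\gamma}-\frac{\partial\mathcal F_\alpha}{\partial\kappa_1}
=-\frac\alpha\pi\int_0^\infty d\epsilon\left(\tfrac32kW-k^3W'\right)\left[f(1-f)+Tf'\right].
\end{equation}
The last bracket vanishes identically for the Fermi function, so the sum rule holds at every temperature.

\section{Concluding remarks}

We have extended the solution of Ref.~\cite{bpy} in both of the directions left open there. The line shape at any ratio of exchange energy to collisional width follows from Eqs.~(\ref{exchange}), (\ref{C3}) and (\ref{shape}). For $n_3/n_1\ll k_F|a_{12}|\ll1$ the line is a Lorentzian with complex frequency
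\begin{equation}
M=\langle\Lambda\rangle-\frac{\langle\Lambda^2\rangle-\langle\Lambda\rangle^2}{J}+M_\lambda+M_g+M_\alpha .
\end{equation}
The last three terms are given by Eqs.~(\ref{Mlambda}), (\ref{Mg}) and (\ref{Malpha}), and each is exact in both phase shifts.

These are the first-order terms of expansions in $\lambda$, $k_Fa_{12}$ and $m/m_3$. They are obtained by diagrammatic power counting, and we have not bounded the remainders. The expansions in $a_{12}$ and $m/m_3$ are made at fixed, finite $a_\sigma$. In particular, $M_g$ grows as $\ln(k_F|a_\sigma|)$ close to a resonance and requires $|J|a_\sigma^2\ll1$. The recoil terms require $T\gg(m/m_3)\epsilon_F$. At lower temperatures we expect the recoil energy to replace $T$ in Eq.~(\ref{log}), but we have not derived this. Comparable masses with a strongly interacting initial state, and a resonant 1-2 interaction, remain open.

Mixtures of $^6$Li and $^{133}$Cs \cite{lics} have $m/m_3\simeq0.045$. There is thus a range of temperatures in which the lithium gas is degenerate and the recoil expansion applies. Spectroscopy of the lithium atoms as a function of the cesium concentration would test the narrowing, and reversing the transition would test the many-body corrections.

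\end{document}
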